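\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Fractional vortices and strings at positive temperature]{The low temperature phase diagram\\ of a generalized $XY$ model:\\ fractional vortices and the melting of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

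\begin{document}
\maketitle

\begin{abstract}
We study at positive temperature the planar generalized $XY$ model with $n$ wells, whose defects are fractional vortices joined by strings. For the Villain form of the model and every $n\ge2$, we prove that at low temperature the ferromagnetic phase gives way to the nematic one at the critical point of the $n$-state Potts model, up to an exponentially small error. We also determine the decay exponents to leading order. For every $n\ge5$ there is exactly one such transition, and it is of first order, although both phases are massless. For the cosine model of Korshunov and of Lee and Grinstein, the boundary of the nematic phase ends at Onsager's critical point.

The main tool is a correlation inequality which trades all the vortices for a sparse random set of holes in the lattice.
\end{abstract}

\noindent{\bf Mathematical Classification:} 82B20, 82B26, 60K35

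\tableofcontents

\section*{Introduction}

In the planar $XY$ model at low temperature the vortices are bound in pairs, and correlations decay as a power of the distance \cite{KT,FS}. Korshunov \cite{K} and Lee and Grinstein \cite{LG} predicted that a further transition appears when the potential has secondary wells. With $n$ wells the elementary vortices have degree $\pm1/n$. They are joined by strings, across which the spin jumps from one well to another. On heating, the strings may proliferate while the vortices are still bound. The system should then pass from a \emph{ferromagnetic} phase, where $e^{i\theta}$ has power law correlations, to a \emph{nematic} phase, where only the powers of $e^{in\theta}$ do. This transition is expected to be that of a discrete spin system, of Ising type for $n=2$ \cite{SLF,SCF} and of Potts type for $n=3$ \cite{CLA}.

The zero temperature theory is due to Badal, Cicalese, De Luca and Ponsiglione \cite{BCDP}. They considered a potential with one well at level $0$ and $n-1$ wells at level $\varepsilon$. Its $\Gamma$-limit consists of a renormalized energy and a core energy for the vortices, and of the length of the strings; see \cite{GMM,BC,BCGO} for related models. The aim of the present paper is to find at which temperature, and in which way, the order described there is lost.

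We give to a bond with phase difference $t$ the Boltzmann weight
\begin{equation}\label{weight}
w(t):=\sum_{k\in\Z}\exp\Big(-\frac\beta2(nt-2\pi k)^2-K\one_{\{k\notin n\Z\}}\Big).
\end{equation}
Here $\beta$ is the inverse temperature and $K$ is the cost of a unit of string. For $n=2$ this is the usual Villain form of the model \cite{SLF,SCF}. For $K=\beta\varepsilon$, it is the Villain counterpart of the potential of \cite{BCDP}: the wells have the same positions and the same levels.

Set $K_n:=\log(1+\sqrt n)$. In Theorem \ref{main} we prove that, for large $\beta$, the model is nematic if $K<K_n$ and ferromagnetic if $K\ge K_n+e^{-c\beta}$. In the notation of \cite{BCDP}, the strings therefore melt at the temperature
\[
\frac{\varepsilon}{\log(1+\sqrt n)}\,\big(1+O(e^{-c/\varepsilon})\big).
\]
For every $n\ge5$ we show that the two phases meet at a single point, where the derivative of the pressure jumps. At this point the spin correlations pass directly from exponential decay to a power law with the spin wave exponent. In Theorem \ref{cosine} we treat the Hamiltonian
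\begin{equation}\label{KLG}
-\sum_{e}\big(J_1\cos\nabla_e\theta+J_2\cos2\nabla_e\theta\big),
\end{equation}
and we prove that, as $J_2\to\infty$, the transition occurs at $J_1=\frac12\log(1+\sqrt2)$.

The closest rigorous results concern \eqref{KLG}. The existence of a nematic region goes back to Pfister \cite{Pf}. Plaga \cite{Pl} has recently proved a power law lower bound in that region, and has related the nematic correlations to a dual height function. In \cite{Pl} the ferromagnetic phase is obtained by discarding $J_2$, which requires $J_1$ to reach the critical coupling of the $XY$ model. This leaves a gap of order one between the two phases and gives no information on the transition. First order transitions are known for spin models with a single, very narrow well \cite{ES}. For the model with one well, much finer information on the low temperature phase is now available \cite{O1,PW}.

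If vortices are forbidden, \eqref{weight} splits into a Gaussian free field and a Potts model. The difficulty is that vortices occur on all scales, and that each of them frustrates the Potts variable. Proposition \ref{key} shows that their effect is no worse than that of a sparse random set of holes. It is proved by induction on scales. The energy stored in an annulus around an isolated group of vortices gives a small fugacity to its total charge. A correlation inequality then converts this fugacity into a small \emph{probability} that the group may be charged at all. The proposition tolerates any environment that satisfies a Peierls bound. This matters at a first order transition, where one cannot expect to dominate a highly supercritical product measure. As a by-product we obtain a short proof of the lower bound of Fr\"ohlich and Spencer for the Villain model.

Several ingredients are borrowed. The duplication of variables is Ginibre's \cite{Gi}. Its form for Gaussians on lattices is due to Regev and Stephens-Davidowitz \cite{RS}, and was applied to the Villain model in \cite{AHPS}. Comparisons between clean and randomly diluted $XY$ models appear in \cite{DG,DEG,Pe}. The multiscale treatment of charges goes back to \cite{FS}, and the decomposition into islands, an idea of G\'acs, follows \cite{DRS}. Chessboard estimates are used in the spirit of \cite{KS}.

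For $n\le4$ we do not decide what happens inside the window of width $e^{-c\beta}$; in particular, we do not prove Ising exponents for $n=2$. The universality theorem of \cite{O2} does not apply directly, since the vortices generate interactions of infinite range.

\section{Preliminaries on the random-cluster model}

Throughout the paper $n\ge2$ is fixed, $K\ge0$ and $v:=e^K-1$. The letters $c,C$ denote positive constants whose value is not fixed.

Let $G=(V,E)$ be a finite graph. For a set $\omega\subset E$ of \emph{open} edges, $\cl(\omega)$ is the number of clusters of $(V,\omega)$, and $x\leftrightarrow y$ means that $x$ and $y$ are in the same cluster. The random-cluster measure is
\[
\mu_G(\omega)\propto v^{|\omega|}n^{\cl(\omega)}.
\]
Its limit along boxes of $\Z^2$ is denoted by $\mu_K$, and the wired measure by $\mu^1_K$. We refer to \cite{Gr} for Holley's criterion, for planar duality, and for the fact that $\mu_K$ dominates $\mu^1_{K'}$ when $K>K'$. The self-dual point is $K_n$, and the dual of $\mu^1_{K_n}$ is $\mu_{K_n}$.

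\begin{theorem}\label{FK}
\begin{itemize}
\item[(a)] \cite{BD,DRT} If $K<K_n$, then $\mu_K(0\leftrightarrow\partial[-r,r]^2)\le Ce^{-cr}$.
\item[(b)] \cite{DGHMT} If $n\ge5$, the same bound holds at $K=K_n$.
\item[(c)] \cite{DST,DRT} If $n\le4$, there is $\alpha>0$ with the following property. Let $K=K_n+s$ with $0<s<1$, and let the box $\Lambda$ contain the $3r$-neighborhood of a face $f$. Then the $\mu_\Lambda$-probability that a dual path joins $f$ to distance $r$ is at most $C\exp(-csr^\alpha)$.
\end{itemize}
\end{theorem}

Let us explain how (c) is read from the references. Let $\vartheta_r(K)$ be the wired probability, in the ball of radius $2r$, that the origin is joined to distance $r$. By \cite{DST}, $\vartheta_r(K_n)\le Cr^{-\alpha}$ for some $\alpha\in(0,1)$. By \cite[Section 3]{DRT}, $(\log\vartheta_r)'\ge cr/\sum_{k<r}\vartheta_k$, and the right hand side is at least $cr^\alpha$ for $K\le K_n$. Integration and duality give (c).

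Consider now a torus tiled by $M$ equal closed lattice squares, with an even number of them in each direction. Let $\Pp$ be a measure which is reflection positive with respect to the lines of the tiling. For an event $\mathcal E$ in one tile, let $\bar{\mathcal E}$ be the intersection of its $M$ copies under reflections, and set $\mathfrak z(\mathcal E):=\Pp(\bar{\mathcal E})^{1/M}$.

\begin{theorem}[Chessboard estimate \cite{FILS,Bi}]\label{chess}
The probability that the copies of $\mathcal E$ occur in $l$ given tiles is at most $\mathfrak z(\mathcal E)^l$. Moreover, $\mathfrak z(\bigcup_i\mathcal E_i)\le\sum_i\mathfrak z(\mathcal E_i)$.
\end{theorem}

\section{Description of the problem}

\subsection{The discrete lattice}
A \emph{box} $\Lambda$ is the subgraph of $\Z^2$ induced by a square. Faces are identified with their centers, and $e^*$ is the segment joining the two faces adjacent to the edge $e$. Edges carry a fixed orientation, and $\nabla_e\theta$ is the increment of $\theta$ along $e$. We write $R_G(x,y)\in[0,\infty]$ for the effective resistance in a graph $G$. By Rayleigh's principle and the asymptotics of the potential kernel,
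\begin{equation}\label{Rlow}
R_\Lambda(x,y)\ge\tfrac1\pi\log|x-y|-C.
\end{equation}

\subsection{The Gibbs measure}
Let $\T:=\R/2\pi\Z$. On a finite graph $G=(V,E)$ we consider the measure $Z_G^{-1}\prod_ew(\nabla_e\theta)\,d\theta$ on $\T^V$, with expectation $\av{\cdot}_G$. For integers $j\ge1$ we set
\[
G_j(x):=\lim_{\Lambda\uparrow\Z^2}\av{\cos j(\theta_0-\theta_x)}_\Lambda,\qquad
P(\beta,K):=\lim_{\Lambda\uparrow\Z^2}\frac{\log Z_\Lambda}{|V(\Lambda)|}.
\]
The first limit exists by the monotonicity proved below. The pressure $P$ is convex in $K$.

\subsection{Lifted configurations and discrete vorticity}
We keep track of the well selected on each edge. Set
\[
\D:=\T^V\times\R^E,\qquad \A:=\{(\theta,\xi)\in\D:\ \xi_e\equiv n\nabla_e\theta \bmod 2\pi\ \text{ for all }e\}.
\]
The group $\A$ carries its Haar measure, which is Lebesgue in $\theta$ and counting in $\xi$. The character $\sigma_e:=\exp(i(\nabla_e\theta-\xi_e/n))$ of $\D$ is an $n$-th root of unity on $\A$. A string crosses $e$ when $\sigma_e\ne1$. The Gibbs measure is the $\theta$-marginal of the weight
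\begin{equation}\label{lift}
\exp\big(-\tfrac\beta2|\xi|^2-K\#\{e:\sigma_e\neq1\}\big)=e^{-K|E|}\sum_{\omega\subset E}v^{|\omega|}e^{-\frac\beta2|\xi|^2}\one_{\A_\omega},
\end{equation}
where $\A_\omega$ is the open subgroup of $\A$ on which $\sigma_e=1$ for all $e\in\omega$.

For a face $f$ of a box $\Lambda$, let $2\pi m_f$ be the circulation of $\xi$ around $f$. On $\A$ we have $m_f\in\Z$, and $m_f/n$ is the degree of the vortex at $f$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{core}
|\xi|^2\ge\frac{\pi^2}2\sum_fm_f^2 .
\end{equation}
If a function $\chi$ on the faces of $\Z^2$ vanishes outside $\Lambda$, then, with a suitable orientation of the dual edges,
\begin{equation}\label{parts}
2\pi\sum_fm_f\chi(f)=\sum_e\xi_e\nabla_{e^*}\chi .
\end{equation}

\subsection{Correlation inequalities}
An \emph{observable} is the real part of a continuous character of $\D$. For an integrable weight $F\ge0$ on $\A$, we denote by $\av{\cdot}_F$ the normalized expectation. A \emph{Gaussian weight} is a function $e^{-q(\xi)}\one_\B$, where $q$ is a positive definite quadratic form and $\B$ is an open subgroup of $\A$.

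The group $\tilde\A:=\{X\in\D:2X\in\A\}$ is a finite union of cosets of $\A$. For continuous $F,F'\ge0$ on $\A$, we write $F\succeq F'$ if
\[
(X,Y)\mapsto F(X-Y)F'(X+Y)
\]
is a positive semidefinite kernel on each of these cosets. By Schur's product theorem, such relations can be multiplied.

\begin{lemma}\label{gin}
Let $g$ be an observable.
\begin{itemize}
\item[(a)] If $F\succeq F'$ and both have finite positive integral, then $\av g_F\ge\av g_{F'}$.
\item[(b)] Gaussian weights satisfy $e^{-q}\one_\B\succeq e^{-q'}\one_{\B'}$ whenever $q\ge q'$ and $\B\subset\B'$.
\item[(c)] If $F$ is a Gaussian weight, then $\av g_F\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g=\mathrm{Re}\,\chi$, so that $g(X-Y)-g(X+Y)=2\,\mathrm{Im}\chi(X)\,\mathrm{Im}\chi(Y)$. The homomorphism $(X,Y)\mapsto(X-Y,X+Y)$ maps $\{(X,Y)\in\tilde\A^2:X-Y\in\A\}$ onto $\A^2$, since $\D$ is divisible, and it has finite kernel. Hence $\av g_F-\av g_{F'}$ is a positive multiple of
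\[
\sum_{\text{cosets }\mathcal C}\ \iint_{\mathcal C\times\mathcal C}F(X-Y)F'(X+Y)\,\mathrm{Im}\chi(X)\,\mathrm{Im}\chi(Y)\ge0 .
\]
In (b) the kernel equals $(e^{-(q-q')}\one_\B)(X-Y)\,h(X)h(Y)$, with $h(X)=e^{-2q'(X)}\one_{\B'}(2X)$, and $e^{-(q-q')}\one_\B$ is a positive definite function. Finally, a Gaussian weight is positive definite, so its Fourier transform is nonnegative.
\end{proof}

Part (a) holds, with the same proof, when $\A$ and $\D$ are both replaced by $\T^V$.

Let $\av{\cdot}_{G,\omega}$ and $Z_G(\omega)$ be the expectation and the integral associated with $e^{-\beta|\xi|^2/2}\one_{\A_\omega}$. Given $j,x,y$, we set $g_j:=\cos j(\theta_x-\theta_y)$ and
\[
S(G,\omega,\beta):=\exp\Big(-\frac{j^2R_G(x,y)}{2n^2\beta}\Big)\,\one\{n\mid j\ \text{ or }\ x\leftrightarrow y\text{ in }\omega\}.
\]

\begin{lemma}\label{sw}
\begin{itemize}
\item[(a)] For every observable $g$, $\av g_{G,\omega}$ is increasing in $G$ and in $\omega$.
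\item[(b)] $\av{g_j}_{G,\omega}\le S(G,\omega,\beta)$.
\item[(c)] Let $H\subset E$, and let $F=e^{-q}\one_\B$ be a Gaussian weight with $q\ge\frac{\beta'}2|\xi|^2$ and $\B\subset\A_\omega$. Assume that, on $\B$, the restriction of $\xi$ to $G\setminus H$ is the gradient of a real function. Then $\av{g_j}_F\ge S(G\setminus H,\omega\setminus H,\beta')$.
\end{itemize}
\end{lemma}

\begin{proof}
Monotonicity in $\omega$ follows from Lemma \ref{gin}. The same lemma allows us to delete a set $H$ of edges, as follows. We drop the constraints involving $\xi_e$ for $e\in H$, and we lower the coefficient of these $\xi_e^2$ to $t/2$. Summing over $\xi_e$ produces the factor $\sum_k\exp(-\frac t2(n\nabla_e\theta-2\pi k)^2)$. After multiplication by $\sqrt{2\pi t}$, this factor tends uniformly to $1$ as $t\to0$. This proves (a).

Consider next the subgroup of $\A_\omega$ on which $\xi=\nabla\varphi$ for a real function $\varphi$, normalized to vanish at one vertex of each component of $G$. It is parametrized by $\varphi$ and by $\tau:=\theta-\varphi/n$. The only constraints on $\tau$ are that its increments belong to $\frac{2\pi}n\Z$ and vanish on $\omega$. Under the weight $e^{-\beta|\xi|^2/2}$, $\varphi$ is a Gaussian free field, and $\tau$ is independent of it and Haar distributed. If $x$ and $y$ are in the same component, then $\varphi_x-\varphi_y$ has variance $R_G(x,y)/\beta$. The expectation of $g_j$ is therefore $S(G,\omega,\beta)$, and Lemma \ref{gin} gives (b). For (c) we first delete $H$, keeping the constraint that $\xi$ is a gradient on $G\setminus H$, and then use the same computation.
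\end{proof}

\subsection{The bond representation}
Define $\nu_G(\omega)\propto v^{|\omega|}Z_G(\omega)$. By \eqref{lift},
\begin{equation}\label{ES}
\av{g_j}_G=\nu_G\big[\av{g_j}_{G,\omega}\big].
\end{equation}

\begin{lemma}\label{bond}
\begin{itemize}
\item[(a)] The measure $\nu_G$ is stochastically increasing in $K$ and is dominated by $\mu_G$. Given the other edges, an edge is open with probability at least $v/(v+n)$. If $G'\subset G$, then, given the edges outside $G'$, $\nu_G$ dominates $\nu_{G'}$.
\item[(b)] For a box $\Lambda$ and $\beta\ge1$, there is $z_\Lambda>0$, independent of $\omega$ and $K$, such that
\[
\exp\big(-e^{-\beta}|V(\Lambda)|\big)\le\frac{Z_\Lambda(\omega)}{z_\Lambda n^{\cl(\omega)}}\le1 .
\]
In particular, $\nu_\Lambda(\mathcal E)\le\exp(e^{-\beta}|V(\Lambda)|)\,\mu_\Lambda(\mathcal E)$ for every event $\mathcal E$.
\item[(c)] The limit $\nu=\nu_K$ of $\nu_\Lambda$ exists. It is invariant under the symmetries of $\Z^2$ and mixing, and it is left continuous in $K$ on local events.
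\end{itemize}
\end{lemma}

\begin{proof}
For $e\notin\omega$,
\[
\frac{Z_G(\omega\cup e)}{Z_G(\omega)}=\frac1n\sum_{l=0}^{n-1}\av{\mathrm{Re}\,\sigma_e^l}_{G,\omega}.
\]
This ratio belongs to $[1/n,1]$ and is increasing in $G$ and $\omega$. It equals $1/n$ when the endpoints of $e$ are not connected in $\omega$, as one sees by rotating one of their clusters by $2\pi/n$. Holley's criterion gives (a).

For (b) we use the covering map $(\theta,\xi)\mapsto(n\theta,\xi)$. A point of its image has either $0$ or $n^{\cl(\omega)}$ preimages in $\A_\omega$. The second case occurs if $m=0$, since we can then write $\xi=\nabla\varphi$ with $\varphi\equiv n\theta$ and take $\varphi/n$. It remains to bound from below the probability that $m=0$ under $e^{-\beta|\xi|^2/2}$. Integrating out the gradients, the probability of a given $m$ is proportional to $e^{-\beta|\xi^m|^2/2}$, where $\xi^m$ is the field of least norm with vorticity $m$. By \eqref{core}, the inverse of the probability that $m=0$ is at most $(\sum_{l\in\Z}e^{-\pi^2\beta l^2/4})^{|V(\Lambda)|}$, and the sum is at most $1+e^{-\beta}$.

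By (a), for an increasing local event $\mathcal E$ we have $\nu(\mathcal E)=\sup_\Lambda\nu_\Lambda(\mathcal E)$. This gives existence, invariance and left continuity. Moreover, $\nu(\mathcal E\cap\mathcal E')\ge\nu_\Lambda(\mathcal E)\nu(\mathcal E')$ for every local event $\mathcal E'$ depending on edges outside $\Lambda$. Applied to a distant translate of an event and to its complement, this gives mixing.
\end{proof}

It follows that $G_j$ exists and is increasing in $K$. Let $\rho(K)$ and $\rho_\mu(K)$ be the probabilities that an edge is open under $\nu_K$ and $\mu_K$, so that $\rho\le\rho_\mu$. Differentiating in finite volume, and using Lemma \ref{bond}(b), we obtain for $0<K'<K''$ and $\beta\ge1$
\begin{equation}\label{pressure}
\Big[P+2K\Big]_{K'}^{K''}=2\int_{K'}^{K''}\rho\,\frac{e^K}{v}\,dK,\qquad
\int_{K'}^{K''}(\rho_\mu-\rho)\,dK\le e^{-\beta}.
\end{equation}

\section{The main result}

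Set $\eta:=1/(2\pi n^2\beta)$. Given $\delta\in(0,1)$, we say that $G_j$ has \emph{spin wave decay} if, for some $c,C>0$,
\begin{equation}\label{power}
c\,|x|^{-(1+\delta)j^2\eta}\le G_j(x)\le C\,|x|^{-j^2\eta}\qquad\text{for all }x\ne0 .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$ and $\delta\in(0,1)$. There exist $\beta_0,c_0>0$ such that the following holds for every $\beta\ge\beta_0$.

\medskip\noindent (i) (Nematic order) If $n\mid j$, then $G_j$ has spin wave decay for every $K\ge0$.

\medskip\noindent (ii) (Nematic phase) If $K<K_n$ and $n\nmid j$, then $G_j$ decays exponentially.

\medskip\noindent (iii) (Ferromagnetic phase) If $K\ge K_n+e^{-c_0\beta}$, then every $G_j$ has spin wave decay.

\medskip\noindent (iv) (First order transition) If $n\ge5$, there is $K_t\in[K_n,K_n+e^{-\beta/2})$ such that, for $n\nmid j$, $G_j$ decays exponentially when $K\le K_t$ and has spin wave decay when $K>K_t$. In both ranges the constants are independent of $K$. Moreover,
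\[
\partial_K^+P(\beta,K_t)-\partial_K^-P(\beta,K_t)\ge c_0 .
\]
\end{theorem}

\begin{remark}
The uniform jump in (iv) does not occur for $n\le4$. In that case $\rho_\mu$ is continuous \cite{DST,Gr}. By \eqref{pressure} and monotonicity, $\rho\to\rho_\mu$ locally uniformly as $\beta\to\infty$, so any jump of $\partial_KP$ tends to zero.
\end{remark}

\begin{theorem}\label{cosine}
Let $G_1$ be the two-point function, with free boundary conditions, of the Hamiltonian \eqref{KLG} at unit temperature, where $J_1,J_2\ge0$. Set $J_c:=\frac12\log(1+\sqrt2)$. If $J_1<J_c$, then $G_1$ decays exponentially for every $J_2$. If $J_1>J_c$ and $\kappa>0$, then for all sufficiently large $J_2$ there is $c>0$ such that $G_1(x)\ge c|x|^{-\kappa}$ for all $x\ne0$.
\end{theorem}

The first assertion of Theorem \ref{cosine} is a classical consequence of Ginibre's inequality. The new statement is the second one.

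\section{Removal of the vortices}

We say that a random set $B$ of faces is \emph{$a$-sparse} if $\Pp(f_1,\dots,f_l\in B)\le a^{-9l}$ whenever the faces $f_i$ have mutual distances larger than $a/2$. We denote by $D(z,r)$ the closed disc with center $z$ and radius $r$.

\begin{proposition}\label{key}
For every $\delta\in(0,1)$ there exist $a_*,C_*$ with the following property. Let $a\ge a_*$ and $\beta\ge C_*\log a$. Let $\omega$ be a random set of edges and $B$ an $a$-sparse random set of faces, coupled in any way. Let $x\ne y$, and let $\Lambda$ be a box containing $D(x,4|x-y|+2a)$. Then, on an extension of the probability space, there are a random set $H$ of edges and an event $\G$ with $\Pp(\G)\ge9/10$ such that:
\begin{itemize}
\item[(a)] on $\G$, some lattice path joins $x$ to $y$ and stays at distance at least $a$ from $H$, $B$ and $\partial\Lambda$;
\item[(b)] for every $j\ge1$, with $c_j>0$ depending only on $j$,
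\[
\E\av{g_j}_{\Lambda,\omega}\ge c_j\,|x-y|^{-(1+\delta)j^2\eta}\ \Pp\big(\G\cap\{n\mid j\text{ or }x\leftrightarrow y\text{ in }(\omega\cap\Lambda)\setminus H\}\big).
\]
\end{itemize}
\end{proposition}

We first show how to exchange a fugacity for a probability.

\begin{lemma}\label{thin}
Let $F$ be a Gaussian weight and $g$ an observable. Let $m$ be a linear form in $\xi$ which takes integer values on $\A$. If $0<p\le\frac12$ and $\kappa\ge2\log(3/p)$, then
\[
\av g_{Fe^{-\kappa m^2}}\ge(1-p)\av g_{F\one_{\{m=0\}}}+p\av g_F .
\]
\end{lemma}

\begin{proof}
Set $z:=e^{-\kappa/2}\le p/3$, so that $\sum_{l\ne0}z^{l^2}\le\frac12$. We claim that
\[
z^{m^2}\succeq\one_{\{m=0\}}+2z .
\]
With $s=m(X)$ and $t=m(Y)$, the kernel is $z^{(s-t)^2}(\one_{\{s+t=0\}}+2z)$, where $s,t$ both range over $\Z$ or both over $\Z+\frac12$. Its diagonal entries are at least $2z$. The other entries of a row add up to at most $z+2z\cdot\frac12=2z$. This proves the claim.

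Multiplying by $Fz^{m^2}\succeq Fz^{m^2}$ and using Lemma \ref{gin}, we get
\[
\av g_{Fe^{-\kappa m^2}}\ge(1-p')\av g_{F\one_{\{m=0\}}}+p'\av g_{Fz^{m^2}},\qquad p'\le\frac{2z\int Fz^{m^2}}{\int F\one_{\{m=0\}}}.
\]
By Lemma \ref{gin}(c), $\av{\cos tm}_F\ge0$ for all $t$. Fourier inversion gives $\int F\one_{\{m=l\}}\le\int F\one_{\{m=0\}}$ for all $l$, whence $p'\le3z\le p$. We conclude by observing that both expectations on the right hand side are at least $\av g_F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The proof is divided into five steps, in which $a$ is large depending on $\delta$. For $k\ge0$ we set
\[
a_k:=a^{(3/2)^k},\qquad r_k:=a_k^{5/4},\qquad b_k:=a_{k+1}/10,\qquad p_k:=a_k^{-5}.
\]

{\it Step 1: Construction of $H$.} Select each face of $\Lambda$ with probability $a^{-9}$, independently of everything else. Let $A_0$ consist of the selected faces and of the faces of $\Lambda$ that belong to $B$.

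Given $A_k$, an \emph{island of level $k$} is a nonempty set $I\subset A_k$ of diameter at most $a_k$ such that $\dist(I,A_k\setminus I)>b_k$. Distinct islands of level $k$ are at distance larger than $b_k$. Each of them is kept with probability $p_k$ and removed otherwise, independently of the past and of the others. What remains of $A_k$ is $A_{k+1}$. When $a_k$ exceeds the diameter of $\Lambda$, the set $A_k$ is empty or is an island. Hence $A_k$ is almost surely empty for large $k$.

For each island $I$ of level $k$, kept or removed, we fix $z_I\in I$ and set
\[
D_I:=D(z_I,r_k),\qquad H_I:=\{e\in E(\Lambda):e^*\subset D_I\}.
\]
We call $I$ \emph{interior} if all the faces in $D_I$ are faces of $\Lambda$. Let $U_k$ be the union of the sets $H_I$ of level smaller than $k$, and let $H:=\bigcup_kU_k$.

{\it Step 2: The sets $A_k$ are sparse.} We claim that
\begin{equation}\label{sparse}
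\Pp(f_1,\dots,f_l\in A_k)\le a_k^{-8l}\qquad\text{if the mutual distances exceed }a_k/2 .
\end{equation}
For $k=0$ the probability is at most $(2a^{-9})^l$. Assume \eqref{sparse} at level $k$, and let $f_1,\dots,f_l\in A_{k+1}$ have mutual distances larger than $a_{k+1}/2$. For each $i$ there are two possibilities. Either $f_i$ belongs to an island of level $k$ that was kept, or there is $f_i'\in A_k$ with $a_k/2<|f_i-f_i'|\le b_k+a_k$. Indeed, if there is no such $f_i'$, then $A_k\cap D(f_i,a_k/2)$ is an island.

There are at most $a_k^3/2$ choices for each $f_i'$. All the faces $f_i,f_i'$ have mutual distances larger than $a_k/2$, and the kept islands are distinct. A union bound gives
\[
\Pp(f_1,\dots,f_l\in A_{k+1})\le\big(p_ka_k^{-8}+\tfrac12a_k^{3-16}\big)^l\le a_k^{-12l}=a_{k+1}^{-8l},
\]
which proves \eqref{sparse}. We define
\[
\G:=\{\dist(\{x,y\},A_k)>b_k\text{ for all }k\}.
\]
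By \eqref{sparse}, $\Pp(\G^c)\le\sum_ka_k^{-5}\le1/10$.

{\it Step 3: Collapsing the holes.} The discs $D(z_I,b_k/2)$ of level $k$ are disjoint. Let $\Phi_k:\R^2\to\R^2$ be the identity outside them. Inside each of them, let $\Phi_k$ be the radial map which sends $D(z_I,2r_k)$ to $z_I$ and stretches the radii in $[2r_k,b_k/2]$ affinely onto $[0,b_k/2]$. This map moves points by at most $2r_k$. Its Lipschitz constant is at most $(1-s_k)^{-1}$, where $s_k:=4r_k/b_k=40a_k^{-1/4}$. For $a$ large,
\[
\lambda:=\prod_k(1-s_k)^{-1}\quad\text{satisfies}\quad\lambda^4\le1+\delta/4 .
\]
The map $\Psi_k:=\Phi_{k-1}\circ\dots\circ\Phi_0$, with $\Psi_0$ the identity, is $\lambda$-Lipschitz and moves points by at most $a_k/10$. If $J$ is an island of level $l$, then $\Psi_l$ maps $D(z_J,\frac32r_l)$ into $D(z_J,2r_l)$. Therefore
\begin{equation}\label{flat}
\Psi_k\text{ is constant on }D(z_J,\tfrac32r_l)\text{ for every island $J$ of level }l<k .
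\end{equation}

{\it Step 4: The comparison.} We fix $\omega$ and $B$, and we denote by $\E'$ the expectation over the random choices of Step 1. Write $\beta=\beta'+2\gamma$ with $\gamma:=\delta\beta/8$, and $m(I):=\sum_{f\in I}m_f$. Let $\B_k$ be the subgroup of $\A_\omega$ on which $m_f=0$ for $f\notin A_0$, and $m(I)=0$ for all interior islands removed at levels smaller than $k$. Set
\[
F_k:=\exp\Big(-\frac{\beta'}2|\xi|^2-\frac\gamma2\sum_{e\notin U_k}\xi_e^2\Big)\one_{\B_k}.
\]
We prove by induction that
\begin{equation}\label{induct}
\av{g_j}_{\Lambda,\omega}\ge\E'\av{g_j}_{F_k}.
\end{equation}

By \eqref{core} and Lemma \ref{gin}, the correlation does not increase if we replace a part $\frac\gamma2|\xi|^2$ of the energy by $2\gamma\sum_fm_f^2$. For $C_*$ large, Lemma \ref{thin} applies to one face after another, with $p=a^{-9}$. We then drop the constraints $m_f=0$ for $f\in B$. This gives \eqref{induct} for $k=0$.

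Let now $I$ be an interior island of level $k$. Let $\zeta$ be the continuous function equal to $1$ on $[0,2a_k]$, equal to $0$ on $[r_k/2,\infty)$, and affine in the logarithm in between. Define
\[
\chi_I(f):=\zeta(|\Psi_k(f)-z_I|).
\]
Then $\chi_I=1$ on $I$, and $\chi_I=0$ outside $D(z_I,r_k-2)$. In particular, $\chi_I$ vanishes on $A_k\setminus I$ and outside $\Lambda$. By \eqref{flat}, it is constant on $D_J$ for every island $J$ of lower level, and this constant is zero if $J$ is not interior. Since $A_0$ is the disjoint union of $A_k$ and of the islands removed earlier,
\begin{equation}\label{charge}
\sum_fm_f\chi_I(f)=m(I)\qquad\text{on }\B_k .
\end{equation}

Furthermore, $\nabla_{e^*}\chi_I=0$ unless $e\in H_I\setminus U_k$ and $\dist(e,z_I)\ge a_k$. For these edges, $|\nabla_{e^*}\chi_I|\le C/(\dist(e,z_I)\log a_k)$. Hence $\sum_e|\nabla_{e^*}\chi_I|^2\le C/\log a_k$, and \eqref{parts} yields
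\[
\frac\gamma2\sum_{e\in H_I\setminus U_k}\xi_e^2\ge\kappa_k\Big(\sum_fm_f\chi_I(f)\Big)^2,\qquad\kappa_k:=c\gamma\log a_k ,
\]
with an absolute constant $c$. The sets $H_I$ of level $k$ are disjoint. By Lemma \ref{gin} and \eqref{charge}, we can therefore replace $U_k$ by $U_{k+1}$ in $F_k$, and multiply the weight by $e^{-\kappa_km(I)^2}$ for each interior island $I$ of level $k$, without increasing the correlation. For $C_*$ large we have $\kappa_k\ge2\log(3/p_k)$ for all $k$. Applying Lemma \ref{thin} to one interior island after another, we obtain \eqref{induct} at level $k+1$.

Suppose that $A_k=\emptyset$, so that $U_k=H$. On $\B_k$, the vorticity is carried by the removed islands. The charges of an interior island $I$ add up to zero, so they can be matched by dual paths in $D_I$. Those of any other island can be joined to the exterior of $\Lambda$ by dual paths in $D_I$. Thus $\xi$ can be made free of vorticity by changing it on $H$ only, and so it is a gradient on $\Lambda\setminus H$. We apply Lemma \ref{sw}(c) on $\{A_k=\emptyset\}$ and Lemma \ref{gin}(c) on its complement, and we let $k\to\infty$. The result is
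\begin{equation}\label{holes}
\av{g_j}_{\Lambda,\omega}\ge\E'\,S(\Lambda\setminus H,\omega\setminus H,\beta').
\end{equation}

{\it Step 5: Resistance of the perforated box.} We work on $\G$. Set $d:=|x-y|$, $\varrho(z):=\dist(z,\{x,y\})$, and let $\Psi$ be the eventual value of $\Psi_k$. The map $\Phi_k$ moves only points with $\varrho>b_k/2$, and moves them by at most $s_k\varrho$. Hence $\Psi$ is the identity on $\{\varrho\le b_0/2\}$, and it changes the distances from $x$ and from $y$ by a factor in $[1/\lambda,\lambda]$.

We identify $\R^2$ with $\mathbb C$. Multiply the principal value of $\frac1{2\pi}\arg\frac{z-x}{z-y}$ by a cutoff which equals $1$ on $D(x,2d)$, vanishes outside $D(x,3d)$, and has gradient at most $C/d$. This defines a map into $\R/\Z$, with degree $1$ at $x$ and $-1$ at $y$. Its composition $h$ with $\Psi$ has the same degrees and is locally Lipschitz outside $\{x,y\}$. It vanishes outside $D(x,4d)$ and satisfies
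\[
|\nabla h|\le\frac{\lambda^2}{2\pi\varrho}+\frac Cd\quad\text{a.e.}
\]

For $t\in(-\frac12,\frac12)^2$, let $\iota_t(e)$ be the increment of $h$ along the segment $e^*+t$. The translated dual square around a vertex encloses no other vertex, so $\iota_t$ is a unit flow between $x$ and $y$. By \eqref{flat}, it vanishes on all edges within distance $a$ of a disc $D_I$. These discs cover $A_0$, and the support of a unit flow contains a path from $x$ to $y$. This proves (a).

The edges within distance $3$ of $\{x,y\}$ carry a bounded flow. On the other edges we use the Cauchy--Schwarz inequality and Fubini's theorem. By Thomson's principle,
\[
R_{\Lambda\setminus H}(x,y)\le\int\sum_e\iota_t(e)^2\,dt\le C+\int_{\{\varrho\ge1\}}|\nabla h|^2\le\frac{\lambda^4}\pi\log d+C .
\]
Since $\lambda^4\beta/\beta'\le(1+\delta/4)/(1-\delta/4)\le1+\delta$, inequality \eqref{holes} gives (b).
\end{proof}

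\section{Proof of Theorem \ref{main}}

The upper bound in \eqref{power} holds for all $j,\beta,K$, by \eqref{ES}, Lemma \ref{sw}(b) and \eqref{Rlow}. Moreover, by Lemmas \ref{sw} and \ref{bond}, for every box $\Lambda$ containing $0$ and $x$,
\begin{equation}\label{both}
G_j(x)\ge\nu\big[\av{\cos j(\theta_0-\theta_x)}_{\Lambda,\omega}\big],\qquad G_j(x)\le\nu(0\leftrightarrow x)\quad\text{if }n\nmid j .
\end{equation}

\subsection{Proof of (i) and (ii): The nematic phase}
Statement (i) follows from \eqref{both} and Proposition \ref{key}, with $B=\emptyset$ and $a=a_*$. Statement (ii) follows from \eqref{both} and Theorem \ref{FK}(a), since $\mu_K$ dominates $\nu_K$. \qed

\subsection{Ordered, disordered and mixed blocks}
Let $L$ be a large integer. In this section diameters are measured in the supremum norm. Let $O$ be the union of the closed squares of side $\frac12$ centered at the vertices and at the midpoints of the open edges. Its boundary is a disjoint union of simple curves, the \emph{interfaces}. Each of them runs between an open cluster and a dual cluster. For a closed lattice square $Q$, the set $O\cap Q$ depends only on the edges of $Q$.

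Let $Q$ have side at least $L$. We call it \emph{mixed} if some component of $\partial O\cap Q$ has diameter at least $L/10$. If $Q$ is not mixed, every such component is a loop, or an arc ending on one side or on two adjacent sides. It thus cuts off a region of diameter less than $L/10$. Consequently, exactly one component of $Q\setminus\partial O$ has diameter at least $L/10$, and we call it the \emph{sea}. We say that $Q$ is \emph{ordered} if the sea lies in $O$, and \emph{disordered} otherwise. Note that $Q$ is ordered if and only if all components of $Q\setminus O$ have diameter less than $L/10$. This is an increasing event.

The \emph{blocks} are the squares $Q_u:=Lu+[-L,L]^2$, $u\in\Z^2$. For a vertex $z$, we define $u(z)$ by $z\in Lu(z)+[-L/2,L/2)^2$. If $|u-u'|_\infty\le1$, then $Q_u\cap Q_{u'}$ contains a square of side $L$. If neither block is mixed, the sea of this square lies in the seas of both. The two blocks then have the same type, and their seas intersect.

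Let $B_L$ be the set of faces whose lower left corner is a point $Lu$ with $Q_u$ mixed.

\begin{lemma}\label{crit}
Let $K\ge K_n$, $20L\ge a_*$ and $\beta\ge C_*\log(20L)$. Assume that $B_L$ is $20L$-sparse under $\nu$, and that $\nu(Q_0\text{ is ordered})\ge\frac12$. Then the lower bound in \eqref{power} holds for all $j$, with $c$ depending only on $j,n,L$.
\end{lemma}

\begin{proof}
Let $\omega'$ be obtained from $\omega$ by opening all the edges of $Q_0$ and $Q_{u(x)}$. By Lemma \ref{bond}(a), these edges are open with probability at least $c_{n,L}>0$, given the others. Hence, by \eqref{both},
\[
G_j(x)\ge c_{n,L}\,\nu\big[\av{\cos j(\theta_0-\theta_x)}_{\Lambda,\omega'}\big].
\]
We apply Proposition \ref{key} to $\omega'$ and $B_L(\omega)$, with $a=20L$. With probability at least $2/5$, $\G$ occurs and $Q_0$ is ordered for $\omega$. For every vertex $z$ of the path in Proposition \ref{key}(a), the block $Q_{u(z)}$ is not mixed, lies in $\Lambda$ and contains no edge of $H$. All these blocks are then ordered, and consecutive seas intersect. It follows that $0\leftrightarrow x$ in $(\omega'\cap\Lambda)\setminus H$, and Proposition \ref{key}(b) concludes the proof.
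\end{proof}

\subsection{Proof of (iii) for $n\le4$: The ferromagnetic phase}
Set $c_1:=\min\{\frac13,\frac1{2C_*}\}$ and $L:=\lceil e^{c_1\beta}\rceil$. Let $K:=K_n+L^{-\alpha/2}$, with $\alpha$ as in Theorem \ref{FK}(c). Condition on any event depending on finitely many edges outside $Q_u^+:=Lu+[-2L,2L]^2$. By Lemma \ref{bond}(a),(b) and Theorem \ref{FK}(c), the probability that $Q_u$ is not ordered is at most
\[
\exp(Ce^{-\beta}L^2)\;CL^2\exp(-cL^{\alpha/2})\le(20L)^{-9}
\]
for $\beta$ large. The squares $Q_u^+$ whose centers are at distance larger than $10L$ are disjoint. Hence $B_L$ is $20L$-sparse, and Lemma \ref{crit} applies. Since $G_j$ is increasing in $K$, (iii) holds for any $c_0\le c_1\alpha/2$. \qed

\medskip
For $n\ge5$, (iii) follows from (i) and (iv).

\subsection{Proof of (iv): The first order transition}
From now on $n\ge5$. We first show that mixed blocks are rare throughout the interval $\mathcal I:=(K_n-L^{-2},K_n+L^{-2})$.

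\begin{lemma}\label{peierls}
There are $c,L_0>0$, depending only on $n$, such that for $L\ge L_0$, $e^{-\beta}\le L^{-2}$, $K\in\mathcal I$ and every finite $S\subset\Z^2$,
\[
\nu_K(Q_u\text{ is mixed for all }u\in S)\le e^{-cL|S|}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: A bound for the random-cluster model.} Let $\Lambda$ be a box with $N^2$ vertices. At $K=K_n$,
\begin{equation}\label{many}
\mu_\Lambda(\text{there are $s$ distinct clusters of diameter}\ge d)\le\binom{N^2}s(Ce^{-cd})^s .
\end{equation}
To see this, choose a vertex in each cluster and reveal the clusters one after another. Given the previous ones, the remaining graph carries a free measure, which is dominated by $\mu_{K_n}$. Theorem \ref{FK}(b) then gives \eqref{many}. By self-duality, \eqref{many} also holds for the dual clusters inside $\Lambda$, up to a factor $C^N$ due to the boundary condition.

{\it Step 2: Reflections.} Let $\nu^N$ be the bond measure on the torus of side $N\in4L\Z$. We tile the torus by $M:=(N/2L)^2$ blocks. The joint law of $(\theta,\omega)$ is reflection positive with respect to lines of vertices. Indeed, given the angles and the bonds on the two lines fixed by a reflection, the two halves are independent and identically distributed.

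The event that a block is mixed is the union of at most $CL^2$ events $\mathcal E$ of the following kinds. Either the block contains a closed interface of diameter at least $L/10$, or it contains an arc of interface of such diameter with two prescribed endpoints on its boundary. On $\bar{\mathcal E}$ the arcs of neighboring tiles have matching endpoints, so they join. Let $\Lambda$ be the box obtained by deleting the $2N$ edges that close the torus, and let $N$ be large.

Suppose first that the endpoints lie on opposite sides, say left and right. Then every row of tiles contains an interface winding around the torus. Along it runs an open path crossing $\Lambda$. The paths belonging to alternate rows are separated by interfaces. Thus $\Lambda$ contains at least $N/(5L)$ distinct clusters of diameter $N-1$.

In all the other cases, the interfaces in question close up into loops, each contained in at most four tiles. At least $M/5$ of these loops lie in the interior of $\Lambda$. Each is the outer boundary of an open or of a dual cluster, and distinct loops bound distinct clusters. Thus $\Lambda$ contains at least $M/10$ clusters of the same kind with diameter at least $L/10-2$.

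By \eqref{many}, for $L$ large both alternatives have $\mu_\Lambda$-probability at most $C^Ne^{-cLM}$ at $K=K_n$. We now change the measure three times.
\begin{itemize}
\item Passing from $K_n$ to $K\in\mathcal I$ costs a factor $\exp(CN^2/L^2)\le e^{CM}$.
\item Passing from $\mu_\Lambda$ to $\nu_\Lambda$ costs a factor $e^{CM}$, by Lemma \ref{bond}(b).
\item Restoring the $2N$ deleted edges costs a factor $(\max w/\min w)^{2N}$.
\end{itemize}
Therefore $\limsup_N\mathfrak z(\mathcal E)\le Ce^{-cL}$. At least a quarter of the blocks indexed by $S$ belong to one of the four tilings by blocks. By Theorem \ref{chess}, the required bound holds for every limit point of $\nu^N$.

{\it Step 3: Passage to $\nu_K$.} The pressure on the torus converges to $P$, and it is convex in $K$. By \eqref{pressure}, the density of open edges under $\nu^N$ tends to $\rho(K)$ at every continuity point of $\rho$. By Lemma \ref{bond}(a), every limit point of $\nu^N$ dominates $\nu_K$. Having the same density, it coincides with $\nu_K$. This proves the lemma for all but countably many $K\in\mathcal I$. The remaining values follow by left continuity.
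\end{proof}

We are ready to prove (iv). We fix $L$ large, depending on $n$ and $\delta$, and then take $\beta$ large. For $K\in\mathcal I$, the set $B_L$ is $20L$-sparse by Lemma \ref{peierls}.

The same lemma and the usual Peierls argument give two further facts. Almost surely, the indices of the blocks that are not mixed have a unique infinite component $\mathcal C$. Moreover, for $r\ge0$,
\begin{equation}\label{contour}
\nu_K\big(0\text{ lies in a $*$-connected subset of }\Z^2\setminus\mathcal C\text{ of diameter}\ge r\big)\le e^{-cL(r+1)},
\end{equation}
where $*$-connected refers to steps of length one in the supremum norm. All blocks indexed by $\mathcal C$ have the same type. By Lemma \ref{bond}(c), this type is deterministic. Set
\[
o(K):=\nu_K(Q_0\text{ is ordered}).
\]
The function $o$ is increasing and left continuous. By \eqref{contour} with $r=0$, for $K\in\mathcal I$ we have $o(K)\ge\frac9{10}$ if the type is ordered, and $o(K)\le\frac1{10}$ if it is disordered.

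At $K=K_n$ the type is disordered. Otherwise there would be an infinite open cluster, which is excluded by Theorem \ref{FK}(b) and Lemma \ref{bond}(a).

On the other hand, by \eqref{pressure} there is $K\in(K_n,K_n+e^{-\beta/2})$ with $\rho_\mu(K)-\rho(K)\le e^{-\beta/2}$. A monotone coupling of $\nu_K$ and $\mu_K$ gives
\[
o(K)\ge\mu_K(Q_0\text{ is ordered})-CL^2e^{-\beta/2}\ge\mu^1_{K_n}(Q_0\text{ is ordered})-CL^2e^{-\beta/2}.
\]
By duality and Theorem \ref{FK}(b), the right hand side exceeds $\frac12$ for $L$ and $\beta$ large. Consequently
\[
K_t:=\sup\{K\in\mathcal I:o(K)\le\tfrac1{10}\}\in[K_n,K_n+e^{-\beta/2}).
\]
By left continuity, the type at $K_t$ is disordered.

For $K\in\mathcal I$ with $K>K_t$, Lemma \ref{crit} gives the lower bound in \eqref{power}, with a constant independent of $K$. By monotonicity, it holds for all $K>K_t$.

Let $K=K_t$ and $|x|_\infty\ge2L$, and let $z$ be a vertex of an open path from $0$ to $x$. The block $Q_{u(z)}$ contains a piece of this path of diameter at least $L/2$. It is therefore not disordered, and $u(z)\notin\mathcal C$. By \eqref{contour}, $\nu_{K_t}(0\leftrightarrow x)\le Ce^{-c|x|}$. By \eqref{both} and monotonicity, $G_j(x)\le Ce^{-c|x|}$ for all $K\le K_t$ and $n\nmid j$.

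Finally, let $K\in\mathcal I$ with $K>K_t$. A monotone coupling of $\nu_{K_t}$ and $\nu_K$ gives
\[
\tfrac45\le o(K)-o(K_t)\le CL^2\big(\rho(K)-\rho(K_t)\big).
\]
By \eqref{pressure}, the derivative $\partial_KP$ jumps at $K_t$ by at least $cL^{-2}$. \qed

\section{Proof of Theorem \ref{cosine}}

By Ginibre's inequality, $G_1$ is increasing in $J_2$. In a box, the limit $J_2\to\infty$ is the Ising model with coupling $J_1$, rotated by a uniform angle. The first assertion thus follows from Theorem \ref{FK}(a), with $n=2$ and $K=2J_1$.

For the second assertion, we fix $J'\in(J_c,J_1)$ and compare \eqref{KLG} with \eqref{weight} for $n=2$. We use the Bessel functions $I_r$, defined by $e^{J\cos t}=\sum_{r\in\Z}I_r(J)e^{irt}$. They satisfy $I_{-r}=I_r$ and the inequalities \cite{TN}
\begin{equation}\label{turan}
\frac r{r+1}<\frac{I_{r-1}(J)I_{r+1}(J)}{I_r(J)^2}<1\qquad(r\ge0).
\end{equation}

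{\it Step 1: The nematic term.} Let $V_\beta(t):=\sum_{s\in\Z}e^{-s^2/2\beta}e^{ist}$, which is a positive multiple of $\sum_ke^{-\beta(t-2\pi k)^2/2}$. We claim that, given $\beta$, the kernel $e^{J_2\cos(X-Y)}V_\beta(X+Y)$ on $\T$ is positive semidefinite for all large $J_2$.

In the Fourier basis, its matrix has the entry $I_r(J_2)e^{-s^2/2\beta}$ at the position $(r+s,r-s)$, and its other entries vanish. Let $\epsilon(J_2)$ be the supremum over $r$ of the absolute second difference of $\log I_r(J_2)$. For fixed $r$, the ratio in \eqref{turan} tends to $1$ as $J_2\to\infty$. Together with \eqref{turan}, this shows that $\epsilon(J_2)\to0$.

Divide the entry at the position $(l,l')$ by $\sqrt{I_lI_{l'}}$. The entries become $e^{-s^2/2\beta}$ times a factor in $[1,e^{\epsilon s^2/2}]$. On each parity class, the resulting matrix therefore differs from the Toeplitz matrix with symbol $V_\beta$ by an operator of norm at most
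\[
\sum_s(e^{\epsilon s^2/2}-1)e^{-s^2/2\beta}.
\]
This tends to zero, while $\min V_\beta>0$. The claim follows.

The kernel $e^{J_1\cos(X-Y)+J_1\cos(X+Y)}=e^{2J_1\cos X\cos Y}$ is positive semidefinite as well. By Lemma \ref{gin}(a) on $\T^V$, the two-point function of \eqref{KLG} is at least that of the bond weight $e^{J_1\cos t}V_\beta(2t)$. The latter model is the $\theta$-marginal of the following weight on $\A$:
\[
F:=e^{-\beta|\xi|^2/2}\prod_e\exp\big(J_1\sigma_e\cos(\xi_e/2)\big).
\]

{\it Step 2: The ferromagnetic term.} Set $F':=e^{-\beta|\xi|^2/4}\prod_ee^{J'\sigma_e}$. Up to a constant, this is the weight \eqref{lift} with parameters $\beta/2$ and $K=2J'>K_2$. We claim that $F\succeq F'$ for large $\beta$.

We have $F'\succeq F'$, by Lemma \ref{gin}(b) and the identity $\sigma_e(X-Y)+\sigma_e(X+Y)=2\,\mathrm{Re}\,\sigma_e(X)\,\mathrm{Re}\,\sigma_e(Y)$. It is therefore enough to show that $F/F'$ is positive definite. This holds if
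\[
(\sigma,t)\mapsto\exp\big(\sigma(J_1\cos t-J')-\beta t^2\big)
\]
is positive definite on $\{\pm1\}\times\R$. Taking the Fourier transform in $t$ at the frequency $2\beta y$, the condition becomes
\begin{equation}\label{alt}
\Big|\sum_r(-1)^rh_r\Big|\le e^{-2J'}\sum_rh_r\quad\text{for all }y\in\R,\qquad h_r:=I_r(J_1)\,e^{yr-r^2/4\beta}.
\end{equation}

By \eqref{turan}, the sequence $(h_r)$ is log-concave. Hence the left hand side of \eqref{alt} is at most its largest term $h_{r_*}$. As $|y|\to\infty$ we have $|r_*|\to\infty$, uniformly in $\beta\ge1$. The second difference of $\log h_r$ at $r\ne0$ has absolute value at most $1/|r|+1/(2\beta)$. Fix an integer $l\ge e^{2J'}$. There are then $y_0$ and $\beta_1$ such that $h_r\ge\frac12h_{r_*}$ for $|r-r_*|\le l$, whenever $|y|\ge y_0$ and $\beta\ge\beta_1$. This proves \eqref{alt} for $|y|\ge y_0$.

For $|y|\le y_0$, the ratio of the two sums in \eqref{alt} converges uniformly, as $\beta\to\infty$, to $e^{-2J_1\cosh y}\le e^{-2J_1}<e^{-2J'}$. This completes the proof of the claim.

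{\it Step 3: Conclusion.} Choose $\beta$ so large that Step 2 applies, and that Theorem \ref{main}(iii) applies to the parameters $(\beta/2,2J')$ with $\delta=\frac12$ and gives an exponent smaller than $\kappa$. Then take $J_2$ as in Step 1. By Lemma \ref{gin}(a), $G_1(x)\ge c|x|^{-\kappa}$. \qed

\begin{thebibliography}{DGHMT}

\bibitem[AHPS]{AHPS} M. Aizenman, M. Harel, R. Peled, J. Shapiro, Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models, arXiv:2110.09498.

\bibitem[BCGO]{BCGO} A. Bach, M. Cicalese, A. Garroni, G. Orlando, Stacking faults in the limit of a discrete model for partial edge dislocations, arXiv:2407.03975.

\bibitem[BC]{BC} R. Badal, M. Cicalese, Renormalized energy between fractional vortices with topologically induced free discontinuities on 2-dimensional Riemannian manifolds, arXiv:2204.01840.

\bibitem[BCDP]{BCDP} R. Badal, M. Cicalese, L. De Luca, M. Ponsiglione, $\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects, Comm. Math. Phys. 358 (2018), 705--739.

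\bibitem[BD]{BD} V. Beffara, H. Duminil-Copin, The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$, Probab. Theory Related Fields 153 (2012), 511--542.

\bibitem[Bi]{Bi} M. Biskup, Reflection positivity and phase transitions in lattice spin models, Lecture Notes in Math. 1970, Springer, 2009, 1--86.

\bibitem[CLA]{CLA} G. A. Canova, Y. Levin, J. J. Arenzon, Kosterlitz--Thouless and Potts transitions in a generalized XY model, arXiv:1401.4442.

\bibitem[DEG]{DEG} P. Dario, D. van Engelenburg, C. Garban, The impact of disorder and non-convex interactions on delocalisation of height functions, arXiv:2604.24743.

\bibitem[DG]{DG} P. Dario, C. Garban, Phase transitions for the $XY$ model in non-uniformly elliptic and Poisson--Voronoi environments, arXiv:2311.16546.

\bibitem[DGHMT]{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, V. Tassion, Discontinuity of the phase transition for the planar random-cluster and Potts models with $q>4$, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 1363--1413.

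\bibitem[DRT]{DRT} H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, Ann. of Math. 189 (2019), 75--99.

\bibitem[DST]{DST} H. Duminil-Copin, V. Sidoravicius, V. Tassion, Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$, Comm. Math. Phys. 349 (2017), 47--107.

\bibitem[DRS]{DRS} B. Durand, A. Romashchenko, A. Shen, Fixed-point tile sets and their applications, J. Comput. System Sci. 78 (2012), 731--764.

\bibitem[ES]{ES} A. C. D. van Enter, S. B. Shlosman, Provable first-order transitions for nonlinear vector and gauge models with continuous symmetries, Comm. Math. Phys. 255 (2005), 21--32.

\bibitem[FILS]{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, B. Simon, Phase transitions and reflection positivity I, Comm. Math. Phys. 62 (1978), 1--34.

\bibitem[FS]{FS} J. Fr\"ohlich, T. Spencer, The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas, Comm. Math. Phys. 81 (1981), 527--602.

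\bibitem[Gi]{Gi} J. Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys. 16 (1970), 310--328.

\bibitem[GMM]{GMM} M. Goldman, B. Merlet, V. Millot, A Ginzburg--Landau model with topologically induced free discontinuities, arXiv:1711.08668.

\bibitem[Gr]{Gr} G. Grimmett, The Random-Cluster Model, Springer, 2006.

\bibitem[K]{K} S. E. Korshunov, Possible splitting of a phase transition in a 2D XY model, JETP Lett. 41 (1985), 263--266.

\bibitem[KT]{KT} J. M. Kosterlitz, D. J. Thouless, Ordering, metastability and phase transitions in two-dimensional systems, J. Phys. C 6 (1973), 1181--1203.

\bibitem[KS]{KS} R. Koteck\'y, S. B. Shlosman, First-order phase transitions in large entropy lattice models, Comm. Math. Phys. 83 (1982), 493--515.

\bibitem[LG]{LG} D. H. Lee, G. Grinstein, Strings in two-dimensional classical XY models, Phys. Rev. Lett. 55 (1985), 541--544.

\bibitem[O1]{O1} OpenAI, BKT universality for height and planar spin fields, preprint, 2026, github.com/openai/math.

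\bibitem[O2]{O2} OpenAI, Conformal universality of bulk Ising correlations under weak interactions, preprint, 2026, github.com/openai/math.

\bibitem[PW]{PW} J. Park, W. Wu, Two dimensional Villain model in the BKT phase, arXiv:2610.10083.

\bibitem[Pe]{Pe} Y. R. Pei, Correlation comparisons and critical curves for disordered XY models, arXiv:2609.14201.

\bibitem[Pf]{Pf} C.-E. Pfister, Translation invariant equilibrium states of ferromagnetic abelian lattice systems, Comm. Math. Phys. 86 (1982), 375--390.

\bibitem[Pl]{Pl} F. Plaga, Phase transitions in generalized XY models, arXiv:2608.04972.

\bibitem[RS]{RS} O. Regev, N. Stephens-Davidowitz, An inequality for Gaussians on lattices, SIAM J. Discrete Math. 31 (2017), 749--757.

\bibitem[SCF]{SCF} P. Serna, J. T. Chalker, P. Fendley, Deconfinement transitions in a generalised XY model, arXiv:1706.01475.

\bibitem[SLF]{SLF} Y. Shi, A. Lamacraft, P. Fendley, Boson pairing and unusual criticality in a generalized XY model, Phys. Rev. Lett. 107 (2011), 240601.

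\bibitem[TN]{TN} V. R. Thiruvenkatachar, T. S. Nanjundiah, Inequalities concerning Bessel functions and orthogonal polynomials, Proc. Indian Acad. Sci. Sect. A 33 (1951), 373--384.

\end{thebibliography}
\end{document}
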